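\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Dd}{\mathrm{D}}
\newcommand{\hess}{\nabla^{2}}
\newcommand{\onu}{\bar{\nu}}
\newcommand{\okap}{\bar{\kappa}}
\newcommand{\veps}{\varepsilon}
\newcommand{\intk}{\operatorname{int}K}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cpi}{C_{\mathsf{PI}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\dw}{\textsf{Dikin walk}}

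\title{Dikin Walks without Conductance:\\ A Short Analysis of the Interior-Point Method for Logconcave Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dikin walk is the basic step of the interior-point method for logconcave sampling. Kook and Vempala proved that, in a suitably self-concordant and $\onu$-symmetric metric, it mixes in $\mathcal O(d\max(1,\beta)\min(\onu,1/\alpha))$ steps from a warm start when the potential is relatively $\alpha$-strongly convex and $\beta$-smooth. Their proof, and its later simplification, compare the acceptance probabilities at nearby points and then pass through isoperimetry and conductance.

We give a short proof that needs none of these steps. Absorbing the determinant of the metric into the potential exhibits a set of proposals that two nearby points both accept. An elementary smoothing then lets a Poincar\'e inequality contract the variance directly. The argument proves more than the original theorem: $\onu$ may be replaced by the barrier parameter $\nu$, and the walk need not be lazy. As a consequence, the symmetry parameter also drops out of the cold-start guarantee for Gaussian cooling.
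\end{abstract}

\tableofcontents

\section{Introduction}

Suppose we want a random point of a spectrahedron, drawn with density proportional to $e^{-\inner{c,x}}$. For minimizing $\inner{c,x}$ over this set, one would follow the central path of a self-concordant barrier, and the analysis would take a few pages. Kook and Vempala \cite{KV24} showed that a barrier also yields an efficient sampler, with the \dw{} in the role of Newton's method. Can the analysis of the sampler be equally short? We study this question in their general setting.

\begin{problem}
Let $K\subset\R^d$ be convex with non-empty interior, and let $f\in C^2(\intk)$ be convex with $\int_Ke^{-f}<\infty$. Using a local metric on $K$, draw a point whose law is close in total variation to $\pi\propto e^{-f}\cdot\mathbf 1_K$.
\end{problem}

We prove the mixing theorem of \cite{KV24} in \S\ref{sec:mixing} and deduce the cold-start guarantee in \S\ref{sec:ipm}. The lemmas are proved in \S\ref{sec:proofs}. The whole proof of the mixing theorem is contained in \S\ref{sec:mixing} and \S\ref{proof:mixing}.

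\subsection{Warm-up: the walk and its metric}

A \emph{local metric} is a twice differentiable map $g$ from $\intk$ to the positive definite $d\times d$ matrices. We write $\norm h_M^2=h^{\mathsf T}Mh$ and $\norm h_x=\norm h_{g(x)}$.

\paragraph{Dikin walk.}
For a step size $r>0$, let $p_x$ be the density of $\mathcal N(x,\frac{r^2}d\,g(x)^{-1})$. From $x$, the \dw{} proposes $z\sim p_x$ and moves there with probability
\[
A_x(z)=\min\Bigl(1,\frac{\pi(z)\,p_z(x)}{\pi(x)\,p_x(z)}\Bigr),\qquad A_x(z)=0\ \text{ if }z\notin\intk\,.
\]
Otherwise it stays at $x$. The lazy version skips each step with probability $1/2$. Both versions have $\pi$ as a stationary distribution.

\paragraph{Self-concordance.}
The hypotheses on $g$ are those of \cite{KV24}.

\begin{defn}
A local metric $g$ is \emph{$\onu$-Dikin-amenable} if the following hold for all $x\in\intk$ and $h\in\R^d$.
\begin{itemize}
\item \emph{Strong self-concordance} (SSC): $\norm{g(x)^{-1/2}\,\Dd g(x)[h]\,g(x)^{-1/2}}_F\le2\norm h_x$.
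\item \emph{Lower trace self-concordance} (LTSC): $\tr(g(x)^{-1}\Dd^2g(x)[h,h])\ge-\norm h_x^2$.
\item \emph{Average self-concordance} (ASC): for each $\veps>0$ there is a constant $r_\veps>0$ such that, for $r\le r_\veps$, a proposal $z\sim p_x$ satisfies $\norm{z-x}_z^2-\norm{z-x}_x^2\le2\veps r^2/d$ with probability at least $1-\veps$.
\item \emph{$\onu$-symmetry}: $\{y:\norm{y-x}_x\le1\}\subseteq K\cap(2x-K)\subseteq\{y:\norm{y-x}_x^2\le\onu\}$.
\end{itemize}
It is \emph{$(\nu,\onu)$-Dikin-amenable} if moreover $g\asymp\hess\phi$ for a $\nu$-self-concordant barrier $\phi$, called its \emph{counterpart}. This means that $|\Dd^3\phi[h,h,h]|\le2\norm h_{\hess\phi}^3$, that $\phi\to\infty$ at $\partial K$, and that $\norm{\nabla\phi}^2_{(\hess\phi)^{-1}}\le\nu$, where $\nu\ge1$. If no such $\phi$ is given, we put $\nu=\infty$.
\end{defn}

We use ASC only for $\veps=1/10$. As in \cite{KV24}, the radius $r_0:=r_{1/10}$ and the constants in $g\asymp\hess\phi$ are treated as universal.

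\subsection{Results}

Write $\norm{\mu/\pi}=\E_\mu[\D\mu/\D\pi]$ for the warmness of $\mu$ with respect to $\pi$.

\subsubsection{Dikin walk (\S\ref{sec:mixing})}

\begin{thm}\label{thm:dikin}
Let $K\subset\R^d$ be convex, $0\le\alpha\le\beta<\infty$, and $\veps\in(0,1)$.
\begin{itemize}
\item (Metric) Let $g$ be $(\nu,\onu)$-Dikin-amenable, where $\nu=\infty$ is allowed.
\item (Target) Let $\pi\propto e^{-f}\cdot\mathbf 1_K$ with $\alpha g\preceq\hess f\preceq\beta g$ on $\intk$.
\end{itemize}
Let $P$ be the kernel of the \dw{}, lazy or not, with step size $r=\min\bigl(r_0,\frac1{5\sqrt{1+\beta}}\bigr)$. Then, for every initial distribution $\pi_0$, we have $\dtv(\pi_0P^T,\pi)\le\veps$ once
\[
T\gtrsim d\,\max(1,\beta)\,\min\Bigl(\onu,\nu,\frac1\alpha\Bigr)\log\frac{\norm{\pi_0/\pi}}\veps\,.
\]
For any smaller step size $r$, the same holds with $r^{-2}$ in place of $\max(1,\beta)$.
\end{thm}

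Without $\nu$ in the minimum, this is Theorem~1.1 of \cite{KV24}. The general bound on $\onu$ in terms of $\nu$ is only $\onu=\mathcal O(\nu^2)$. The proof has three steps.
\begin{enumerate}
\item The Metropolis ratio depends on $f$ and $\det g$ only through $F=f-\frac12\log\det g$. Of two nearby points, take the one with the smaller $F$. Proposals that are not much above it in $F$ are accepted from \emph{both} points.
\item This overlap forces $Pu$ to be close to a Lipschitz function, for every bounded $u$. Both the error and the gradient are controlled by the standard deviation of $u$ over one step.
\item A Poincar\'e inequality for that Lipschitz function and the law of total variance show that $P$ contracts variance.
\end{enumerate}

\subsubsection{Gaussian cooling with the Dikin walk (\S\ref{sec:ipm})}

\begin{thm}\label{thm:cooling}
Let $g$ be $(\nu,\onu)$-Dikin-amenable with a counterpart $\phi$ that attains its minimum. Let $\alpha\hess\phi\preceq\hess f\preceq\beta\hess\phi$ with $0\le\alpha\le\beta<\infty$, and put $\okap=\frac{\nu\beta+d}{\nu\alpha+d}$. For $\veps\in(0,1/2]$, the cooling algorithm of \S\ref{subsec:alg} returns a point within total variation distance $\veps$ of $\pi$ after
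\[
\mathcal O\Bigl(d\,\max(d\okap,\nu)\log\frac{d\nu}\veps\Bigr)
\]
steps of the \dw. If $f$ is linear or a nonnegative multiple of $\phi$, we may take $\okap=1$.
\end{thm}

Theorem~1.2 of \cite{KV24} states this bound with $\max(d\okap,\nu,\onu)$. Our cooling schedule is a variant of theirs in which every step is a halving. For their schedule we obtain the same bound up to logarithmic factors (Remark~\ref{rem:original}), which is also the precision of their proof. We do not revisit their verification that particular barriers, and sums of barriers, are Dikin-amenable.

\subsection{Background and related work}

\paragraph{Dikin walks.}
Kannan and Narayanan \cite{KN12} introduced the walk for polytopes, and Sachdeva and Vishnoi \cite{SV16} simplified its analysis. Laddha, Lee and Vempala \cite{LLV20} introduced SSC and symmetry and used them to control $\log\det g$. The proof of \cite{KV24} estimates the exact total variation distance between two Metropolis kernels, using Pinsker's inequality and the Hanson--Wright inequality. It then applies two isoperimetric inequalities \cite{LV07,GLLST23} and the conductance bound of \cite{LS93}.

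The simplest later analysis that we know is due to Jiang and Chen \cite{JC24}, to whom \cite{Kook26} refers for this purpose. They extend the close coupling of Andrieu, Lee, Power and Wang \cite{ALPW24} to asymmetric proposals. This requires controlling the difference between the acceptance rates at two points, and their proof uses a two-sided form of ASC and again goes through isoperimetry and conductance. Chen and Kook \cite{CK26} weaken the hypotheses on $g$ for exponential targets by means of $s$-conductance, at the cost of logarithmic factors.

\paragraph{Sources of the ideas.}
Ordering two points by their potential appears in \cite{ALPW24,KV24}, and \cite{KV24} also discards half of the proposals by Gaussian symmetry. Our change is to apply both devices to $F$ instead of $f$, and to bound only the common mass of the two kernels. Inequality \eqref{eq:osc} below is a fixed-scale form of Haj{\l}asz's gradient condition \cite{Haj96}, and sup-convolution is a standard way to regularize functions. The proof of Lemma~\ref{lem:poincare}(i) is the real-variable form of the Donnelly--Fefferman estimate \cite{DF83}, obtained by the change of weight of Berndtsson and Charpentier \cite{BC00}. Gaussian cooling is due to Cousins and Vempala \cite{CV18}, and its barrier version to \cite{LV18,KV24}. Lemmas~\ref{lem:start} and~\ref{lem:barrier} are shortened forms of estimates in \cite{KV24}, and Lemma~\ref{lem:dilation} is a standard dilation argument.

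\paragraph{Poincar\'e inequalities and mixing.}
Liu and Tong \cite{LT26} bound the spectral gap of Metropolis chains under a Poincar\'e inequality by an isoperimetric argument, which gives a gap of fourth order in the step size. Smoothing keeps the order quadratic, and this is why a Poincar\'e inequality suffices here. Gu, Shi, Tian and Yang \cite{GSTY26} use a Poincar\'e inequality in the log-barrier metric to analyze a different sampler for polytopes.

\subsection{Preliminaries and notation}

The symbols $\lesssim$, $\asymp$ and $\mathcal O$ hide universal constants. We write $P_x=P(x,\cdot)$ and $Pu(x)=\int u\,\D P_x$. The measure $\mu\wedge\mu'$ is the largest one below both $\mu$ and $\mu'$.

\paragraph{Stability of local norms.}
SSC gives $|\Dd g[h][h,h]|\le2\norm h_x^3$, so the function $t\mapsto1/\norm h_{x+th}$ is $1$-Lipschitz. For $\norm h_x<1$ the segment $[x,x+h]$ lies in $\intk$, and therefore
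\begin{equation}\label{eq:sc}
\frac{\norm h_x}{1+\norm h_x}\le\norm h_{x+th}\le\frac{\norm h_x}{1-\norm h_x}\qquad(0\le t\le1)\,.
\end{equation}
The same holds for the metric $\hess\phi$ of a self-concordant barrier \cite[Theorem~2.1.1]{NN94}.

\paragraph{Two classical tools.}
We use the following results without proof.

\begin{lem}[Brascamp--Lieb \cite{BL76}; see \cite{BL00} for convex domains]\label{lem:BL}
Let $\mu\propto e^{-U}$ be a probability density on an open convex set, with $U\in C^2$ and $\hess U\succ0$. Then $\var_\mu u\le\E_\mu\norm{\nabla u}^2_{(\hess U)^{-1}}$ for every locally Lipschitz $u\in L^2(\mu)$.
\end{lem}

\begin{lem}[Localization {\cite[Corollary~2.4]{KLS95}}]\label{lem:loc}
Let $\Omega\subset\R^d$ be bounded, open and convex. Let $G_1,G_2$ be continuous on $\overline\Omega$ with $\int_\Omega G_1>0$ and $\int_\Omega G_2=0$. Then there are $x_0,x_1\in\overline\Omega$ and an affine function $\ell\ge0$ on $[0,1]$ such that, for $x_t=(1-t)x_0+tx_1$,
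\[
\int_0^1G_1(x_t)\,\ell(t)^{d-1}\,\D t>0\qquad\text{and}\qquad\int_0^1G_2(x_t)\,\ell(t)^{d-1}\,\D t=0\,.
\]
\end{lem}

\section{Mixing of the Dikin walk}\label{sec:mixing}

Throughout this section we assume the hypotheses of Theorem~\ref{thm:dikin}, with any $r\le\min\bigl(r_0,\frac1{5\sqrt{1+\beta}}\bigr)$.

\subsection{One-step overlap, smoothing and Poincar\'e inequalities}

We measure the distance between two points by the distance between their proposals:
\[
\Delta(x,y):=\dtv(p_x,p_y)\,.
\]
This is a metric on $\intk$, and SSC compares it with $g$.

\begin{lem}[Proposals]\label{lem:proposal}
If $x,x+h\in\intk$, then $\Delta(x,x+h)\le\frac{\sqrt d}r\int_0^1\norm h_{x+th}\,\D t$.
\end{lem}

The next lemma is the only place where the Metropolis filter has to be estimated.

\begin{lem}[One-step overlap]\label{lem:overlap}
If $\Delta(x,y)\le1/10$, then $P_x\wedge P_y$ has mass at least $1/80$.
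\end{lem}

The following lemma takes the place of the conductance argument.

\begin{lem}[Smoothing]\label{lem:smooth}
Let $\eta>0$, and let $w$ and $b\ge0$ be bounded functions on a metric space $(X,\Delta)$ such that
\begin{equation}\label{eq:osc}
|w(x)-w(y)|\le b(x)+b(y)\qquad\text{whenever }\Delta(x,y)\le3\eta\,.
\end{equation}
Then there is a function $v$ with $|v-w|\le b$ and $|v(y)-v(x)|\le\frac2\eta\,b(x)\,\Delta(x,y)$ whenever $\Delta(x,y)<\eta$.
\end{lem}

Finally, either parameter of a barrier bounds the Poincar\'e constant of every logconcave target.

\begin{lem}[Poincar\'e inequalities]\label{lem:poincare}
Let $\mu\propto e^{-U}$ be a probability density on $\intk$, with $U\in C^2$ convex, and let $u\in L^2(\mu)$ be locally Lipschitz.
\begin{itemize}
\item[(i)] If $\phi\in C^2$ satisfies $\hess\phi\succ0$ and $\norm{\nabla\phi}_{(\hess\phi)^{-1}}^2\le\nu$, then $\var_\mu u\le4\nu\,\E_\mu\norm{\nabla u}^2_{(\hess\phi)^{-1}}$.
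\item[(ii)] If $g$ is $\onu$-symmetric, then $\var_\mu u\le4\onu\,\E_\mu\norm{\nabla u}^2_{g^{-1}}$.
\end{itemize}
\end{lem}

\subsection{Mixing time: Proof of Theorem~\ref{thm:dikin}}

\begin{proof}
By Lemma~\ref{lem:poincare}, and by Lemma~\ref{lem:BL} when $\alpha>0$, every bounded locally Lipschitz $v$ satisfies
\begin{equation}\label{eq:PI}
\var_\pi v\le\cpi\,\E_\pi\norm{\nabla v}^2_{g^{-1}}\,,\qquad\text{where }\cpi\asymp\min(\onu,\nu,1/\alpha)\,.
\end{equation}

Fix a bounded measurable $u$ and set $b(x)=(80\var_{P_x}u)^{1/2}$. Suppose that $\Delta(x,y)\le1/10$, and let $m=P_x\wedge P_y$. Lemma~\ref{lem:overlap} and the triangle inequality in $L^2(m)$ give
\[
\frac{|Pu(x)-Pu(y)|}{\sqrt{80}}\le\norm{u-Pu(x)}_{L^2(m)}+\norm{u-Pu(y)}_{L^2(m)}\le\frac{b(x)+b(y)}{\sqrt{80}}\,.
\]
Thus Lemma~\ref{lem:smooth} applies to $w=Pu$ with $\eta=1/30$. By Lemma~\ref{lem:proposal}, the resulting $v$ is locally Lipschitz, and
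\[
|v-Pu|\le b\,,\qquad\norm{\nabla v}_{g^{-1}}\le\frac{60\sqrt d}r\,b\quad\text{almost everywhere.}
\]
Applying \eqref{eq:PI} to $v$, we obtain
\[
\sqrt{\var_\pi Pu}\le\norm{Pu-v}_{L^2(\pi)}+\sqrt{\var_\pi v}\le\Bigl(1+\frac{60\sqrt{d\,\cpi}}r\Bigr)\norm b_{L^2(\pi)}\,.
\]
Since $\pi$ is stationary, the law of total variance reads $\norm b^2_{L^2(\pi)}=80\,(\var_\pi u-\var_\pi Pu)$. Rearranging gives
\[
\var_\pi Pu\le\Bigl(1-\frac1\tau\Bigr)\var_\pi u\,,\qquad\tau:=1+80\Bigl(1+\frac{60\sqrt{d\,\cpi}}r\Bigr)^2\lesssim\frac{d\,\cpi}{r^2}\,.
\]
The last bound holds because $\nu,\onu\ge1$ and $r^{-2}\ge\max(1,\alpha)$. For any measurable $S$, Cauchy--Schwarz now yields
\[
|\pi_0P^T(S)-\pi(S)|=\Bigl|\E_\pi\Bigl[\frac{\D\pi_0}{\D\pi}\,\bigl(P^T\mathbf 1_S-\pi(S)\bigr)\Bigr]\Bigr|\le\sqrt{\norm{\pi_0/\pi}}\;e^{-T/(2\tau)}\,.
\]
This is at most $\veps$ for $T\ge2\tau\log(\norm{\pi_0/\pi}/\veps)$.
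\end{proof}

\section{Gaussian cooling: the interior-point method for sampling}\label{sec:ipm}

We now assume the hypotheses of Theorem~\ref{thm:cooling} and normalize $\min\phi=0$. The central path of \cite{KV24} consists of the densities $\mu_s\propto e^{-f-s\phi}$ for $s\ge0$, and it ends at $\mu_0=\pi$. We first reach the path at $s_*=d/\nu$ and then follow it to $s=0$.

\subsection{The algorithm}\label{subsec:alg}

Put $a=\alpha+s_*$, so that $\beta+s_*=\okap a$. The convex function $f+s_*\phi$ tends to $\infty$ at $\partial K$ and, since $e^{-f}$ is integrable, also at infinity. It therefore has a minimizer $x^*\in\intk$. Define
\[
V=f+s_*\phi-(f+s_*\phi)(x^*)\,,\qquad\bar\phi=\phi-\phi(x^*)-\inner{\nabla\phi(x^*),\cdot-x^*}\,,\qquad V_k=V+(2^k-1)\,a\bar\phi\,,
\]
and let $\rho_k\propto e^{-V_k}$, so that $\rho_0=\mu_{s_*}$. Each $V_k$ has minimum $0$ at $x^*$, and
\begin{equation}\label{eq:Vk}
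2^ka\,\hess\phi\preceq\hess V_k\preceq(\okap+2^k)\,a\,\hess\phi\,.
\end{equation}
In particular $V_k\ge2^ka\bar\phi\ge0$, and hence $V_k\le V_{k+1}\le2V_k$.

Let $k_0=\lceil\log_2(\okap+500\nu)\rceil$ and $J=\lceil\log_2d\rceil$. Each run of the \dw{} below starts where the previous one ended.
\begin{itemize}
\item \textbf{Phase 1.} Draw $x$ from $\mathcal N\bigl(x^*,(2^{k_0+1}a\,\hess\phi(x^*))^{-1}\bigr)$ conditioned on $\norm{x-x^*}_{\hess\phi(x^*)}\le1/10$.
\item \textbf{Phase 2.} For $k=k_0,\dots,0$, run the walk with target $\rho_k$ and accuracy $2^{-k-2}\veps$.
\item \textbf{Phase 3.} For $j=1,\dots,J$, run the walk with target $\mu_{s_*/2^j}$ and accuracy $\veps/(2J+2)$.
\item \textbf{Phase 4.} Run the walk with target $\pi$ and accuracy $\veps/(2J+2)$.
\end{itemize}
The length of a run is the one given by Theorem~\ref{thm:dikin} for a start drawn exactly from the preceding distribution in this list.

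\subsection{Closeness of consecutive distributions}

In the first two lemmas, $W$ and $W'$ are convex functions on $\intk$ with minimum $0$ at $x^*$, and $\pi_W\propto e^{-W}$.

\begin{lem}[Phase 1]\label{lem:start}
Suppose that $A\hess\phi\preceq\hess W\preceq\kappa A\hess\phi$ with $A\ge100$, and that $3\sqrt{d/(\kappa A)}\le R\le1/10$. Let $\gamma$ be $\mathcal N(x^*,(\kappa A\hess\phi(x^*))^{-1})$ conditioned on $\norm{x-x^*}_{\hess\phi(x^*)}\le R$. Then $\norm{\gamma/\pi_W}\le2\,(9d\kappa)^{d/2}$.
\end{lem}

\begin{lem}[Phase 2]\label{lem:dilation}
If $W\le W'\le\lambda W$ with $\lambda\ge1$, then $\norm{\pi_{W'}/\pi_W}\le\lambda^d$.
\end{lem}

\begin{lem}[Phases 3 and 4]\label{lem:barrier}
For $0\le s'<s$, we have $\log\norm{\mu_s/\mu_{s'}}\le2\nu(s-s')^2/s$.
\end{lem}

\subsection{Proof of Theorem~\ref{thm:cooling}}

\begin{proof}
Markov kernels do not increase total variation distance, so the errors of the runs add up to at most $\veps$. Put $Q=d^2\okap+d\nu$. Consider a run whose potential has Hessian between $\alpha'\hess\phi$ and $\beta'\hess\phi$, with warmness $M$ and accuracy $\veps'$. By Theorem~\ref{thm:dikin} it takes $\mathcal O(\tau\log(M/\veps'))$ steps, where $\tau=d(1+\beta')\min(\nu,1/\alpha')$.

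\emph{Phases 1 and 2.} By \eqref{eq:Vk} and $a\ge d/\nu$, the target $\rho_k$ has $\tau_k\le d+2^{-k}Q/d$. Since $d\,2^{k_0}\lesssim Q$, we also have $\tau_k\lesssim2^{-k}Q$. Lemma~\ref{lem:start}, with $\kappa=2$ and $A=2^{k_0}a\ge500d$, gives $\log M\lesssim d\log(2d)$ for the first run. Lemma~\ref{lem:dilation} gives $\log M\le d$ for the others. The number of steps is therefore at most a constant times
\[
\tau_{k_0}\,d\log(2d)+\sum_{k=0}^{k_0}\Bigl(d\,\tau_k+\tau_k\log\frac{2^{k+2}}\veps\Bigr)\lesssim Q\log\frac d\veps+d^2k_0\lesssim Q\log\frac{d\nu}\veps\,,
\]
where we used $k_0\lesssim\okap+\log\nu$.

\emph{Phases 3 and 4.} For $0\le s\le s_*$, let $t=\max(s,1/\nu)\le s_*$. Since $a/(\alpha+t)\le s_*/t$, the target $\mu_s$ has
\begin{equation}\label{eq:tau}
\tau\le\frac{2d\,(1+\okap a)}{\alpha+t}\le\frac{2d\,(1+\okap s_*)}t=\frac{2Q}{\max(1,\nu s)}\,.
\end{equation}
For $s=s_*/2^j$ we have $\nu s=d/2^j$, and Lemma~\ref{lem:barrier} gives $\log M\le d/2^j$. With $L=\log\frac{2J+2}\veps$, Phase~3 takes $\mathcal O\bigl(\sum_{j\le J}Q\,(1+2^jL/d)\bigr)=\mathcal O(Q(J+L))$ steps. In Phase~4 the same lemma gives $\log M\le2d/2^J\le2$, so this phase takes $\mathcal O(QL)$ steps. As $J+L\lesssim\log(d/\veps)$, the theorem follows.
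\end{proof}

\begin{rem}[The schedule of \cite{KV24}]\label{rem:original}
The same lemmas cover the original schedule. We shorten the one step that would jump over $s_*$, and give each of the $N$ runs accuracy $\veps/N$. In terms of $s=1/\sigma^2$, the schedule has three parts.
\begin{itemize}
\item For $s\ge s_*$ its potential is $sV/s_*$, so $\tau\le Q/d$. It starts at $s=10^5d^3$ from the Gaussian of Lemma~\ref{lem:start} with $\kappa=\okap$ and $R=3\sqrt{d/s}$, so $\log M\lesssim d\log(2d\okap)$. It then makes $\mathcal O(\sqrt d\log(2d\nu))$ updates $s\gets s/(1+d^{-1/2})$, each with $\log M\le\sqrt d$ by Lemma~\ref{lem:dilation}.
\item For $1/\nu\le s\le s_*$ it follows $\mu_s$ with updates $s\gets s/(1+(\nu s)^{-1/2})$, each with $\log M\le2$ by Lemma~\ref{lem:barrier}. Halving $s$ takes $\mathcal O(\sqrt{\nu s})$ updates, so by \eqref{eq:tau} the values of $\tau$ sum to $\mathcal O(Q)$.
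\item The final run, with target $\pi$, has $\log M\le2$ and $\tau\le2Q$.
\end{itemize}
Since $\log(N/\veps)\lesssim\log(d\nu/\veps)$, the total is $\mathcal O(Q\log(2d\nu\okap)\log(d\nu/\veps))$ steps.
\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Mixing of the Dikin walk (\S\ref{sec:mixing})}\label{proof:mixing}

\subsubsection{One-step overlap}

\begin{proof}[Proof of Lemma~\ref{lem:proposal}]
Write $g=g(x)$ and $H=g^{-1/2}\,\Dd g(x)[h]\,g^{-1/2}$. For $z\sim p_x$, the vector $\xi=\frac{\sqrt d}r\,g^{1/2}(z-x)$ is a standard Gaussian, and
\[
\partial_t\log p_{x+th}(z)\big|_{t=0}=\tfrac12\,(\tr H-\xi^{\mathsf T}H\xi)+\tfrac{\sqrt d}r\,\inner{g^{1/2}h,\xi}\,.
\]
The two terms are uncorrelated. By SSC and $r\le1$, the second moment is $\frac12\norm H_F^2+\frac d{r^2}\norm h_x^2\le\frac{4d}{r^2}\norm h_x^2$. Applying this at $x+th$ and using Cauchy--Schwarz, we get $\frac12\int|\partial_tp_{x+th}(z)|\,\D z\le\frac{\sqrt d}r\norm h_{x+th}$. Now integrate over $t\in[0,1]$.
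\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Let $F=f-\frac12\log\det g$. For $w,z\in\intk$,
\begin{equation}\label{eq:ratio}
\log\frac{\pi(z)\,p_z(w)}{\pi(w)\,p_w(z)}=F(w)-F(z)-\frac d{2r^2}\bigl(\norm{z-w}_z^2-\norm{z-w}_w^2\bigr)\,.
\end{equation}
Assume without loss of generality that $F(x)\le F(y)$, and let $S=\{z\in\intk:F(z)\le F(x)+1\}$.

We first show that $p_x(S)\ge2/5$. By LTSC and SSC,
\[
\Dd^2(\log\det g)[h,h]=\tr(g^{-1}\Dd^2g[h,h])-\norm{g^{-1/2}\,\Dd g[h]\,g^{-1/2}}_F^2\ge-5\norm h_g^2\,,
\]
so $\hess F\preceq(\beta+\frac52)\,g$. Taylor's theorem and \eqref{eq:sc} give
\[
F(x+h)\le F(x)+\inner{\nabla F(x),h}+(2\beta+5)\norm h_x^2\qquad\text{for }\norm h_x\le1/2\,.
\]
Since $r^2\le\frac1{25(1+\beta)}$, it follows that $x+h\in S$ whenever $\norm h_x^2\le5r^2$ and $\inner{\nabla F(x),h}\le0$. For $x+h\sim p_x$ we have $\E\norm h_x^2=r^2$, so the first condition has probability at least $4/5$. By the symmetry $h\mapsto-h$, both conditions hold with probability at least $2/5$.

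For $w\in\{x,y\}$, let $B_w$ be the set of $z\in\intk$ with $\norm{z-w}_z^2-\norm{z-w}_w^2>r^2/(5d)$. By ASC, $p_w(B_w)\le1/10$. Hence $G=S\setminus(B_x\cup B_y)$ satisfies
\[
\int_G\min(p_x,p_y)\ge p_x(S)-\Delta(x,y)-p_x(B_x)-p_y(B_y)\ge\tfrac25-\tfrac3{10}=\tfrac1{10}\,.
\]
For $z\in G$ we have $F(z)-1\le F(x)\le F(y)$. By \eqref{eq:ratio}, both $A_x(z)$ and $A_y(z)$ are then at least $e^{-1.1}\ge1/4$. Thus $P_x\wedge P_y$ has mass at least $1/40$, or $1/80$ for the lazy walk.
\end{proof}

\subsubsection{Smoothing}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Define
\[
M_s(x)=\sup\{w(y)-b(y):\Delta(x,y)<s\}\,,\qquad v(x)=\frac1\eta\int_\eta^{2\eta}M_s(x)\,\D s\,.
\]
For $0<s\le3\eta$, the value $M_s(x)$ lies in the interval $[w(x)-b(x),\,w(x)+b(x)]$. The lower bound comes from $y=x$, and the upper bound is \eqref{eq:osc}. Thus $|v-w|\le b$.

If $\delta=\Delta(x,y)<\eta$, the triangle inequality gives $M_{s-\delta}(x)\le M_s(y)\le M_{s+\delta}(x)$ for $s\in[\eta,2\eta]$. So $v(y)$ lies between the averages of $s\mapsto M_s(x)$ over the windows $[\eta,2\eta]-\delta$ and $[\eta,2\eta]+\delta$. Shifting the window exchanges one piece of length $\delta$ for another, and all values involved lie in an interval of length $2b(x)$. The average therefore changes by at most $2b(x)\,\delta/\eta$.
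\end{proof}

\subsubsection{Poincar\'e inequalities}

\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
By exhausting $\intk$, we may replace $\mu$ by its normalized restriction to a bounded open convex set $\Omega$ with $\overline\Omega\subset\intk$. By mollifying, we may assume that $u$ is smooth near $\overline\Omega$.

(i) Write $\norm\cdot_*=\norm\cdot_{(\hess\phi)^{-1}}$. Subtract a constant from $u$ so that $\E_\mu[u\,e^{-\phi/(2\nu)}]=0$. Then $w=u\,e^{\phi/(2\nu)}$ has mean zero under the density proportional to $e^{-U-\phi/\nu}$, whose potential has Hessian at least $\hess\phi/\nu$. Lemma~\ref{lem:BL} gives
\[
\E_\mu u^2=\E_\mu\bigl[w^2e^{-\phi/\nu}\bigr]\le\nu\,\E_\mu\bigl[\norm{\nabla w}_*^2\,e^{-\phi/\nu}\bigr]=\nu\,\E_\mu\Bigl\|\nabla u+\frac u{2\nu}\nabla\phi\Bigr\|_*^2\,.
\]
Since $\norm{\nabla\phi}_*\le\sqrt\nu$, the triangle inequality yields
\[
(\E_\mu u^2)^{1/2}\le(\nu\,\E_\mu\norm{\nabla u}_*^2)^{1/2}+\tfrac12\,(\E_\mu u^2)^{1/2}\,.
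\]
Hence $\var_\mu u\le\E_\mu u^2\le4\nu\,\E_\mu\norm{\nabla u}_*^2$.

(ii) Suppose that the inequality fails for some $u$ with $\E_\mu u=0$. Apply Lemma~\ref{lem:loc} to $G_1=(u^2-4\onu\norm{\nabla u}_{g^{-1}}^2)\,e^{-U}$ and $G_2=u\,e^{-U}$. We obtain a segment $x_t=x_0+th$ in $\overline\Omega$ and a logconcave density $q(t)\propto\ell(t)^{d-1}e^{-U(x_t)}$ on $(0,1)$ such that $\tilde u(t)=u(x_t)$ satisfies
\[
\var_q\tilde u=\E_q\tilde u^2>4\onu\,\E_q\norm{\nabla u(x_t)}_{g(x_t)^{-1}}^2\,.
\]
Let $m_t=\min(t,1-t)$. Both points $x_t\pm m_th$ lie in $K$, so symmetry gives $m_t^2\norm h_{x_t}^2\le\onu$. The function $\psi(t)=-\log t-\log(1-t)$ satisfies $(\psi')^2\le\psi''$ and $\psi''\ge m_t^{-2}$. Part (i) on $(0,1)$, with $\phi=\psi$ and $\nu=1$, now gives
\[
\var_q\tilde u\le4\,\E_q\bigl[m_t^2\inner{\nabla u(x_t),h}^2\bigr]\le4\onu\,\E_q\norm{\nabla u(x_t)}_{g(x_t)^{-1}}^2\,,
\]
a contradiction.
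\end{proof}

\subsection{Gaussian cooling (\S\ref{sec:ipm})}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
Choose affine coordinates with $x^*=0$ and $\hess\phi(0)=I$. Taylor's theorem and \eqref{eq:sc} give
\[
\tfrac13A\norm x_2^2\le W(x)\le\tfrac23\kappa A\norm x_2^2\qquad\text{for }\norm x_2\le1/10\,.
\]
Thus $W\ge1/3$ on the sphere of radius $A^{-1/2}$, and by convexity $W(x)\ge(\sqrt A\norm x_2-1)/3$ on $\intk$. Using $\norm x_2\ge\norm x_1/\sqrt d$, we get $Z:=\int_Ke^{-W}\le e^{1/3}(36d/A)^{d/2}$. By Markov's inequality, the event on which $\gamma$ is conditioned has probability at least $8/9$. Therefore
\[
\norm{\gamma/\pi_W}=Z\int\gamma^2e^W\le Z\,\Bigl(\frac98\Bigr)^2\Bigl(\frac{\kappa A}{2\pi}\Bigr)^d\int_{\R^d}e^{-\kappa A\norm x_2^2/3}\,\D x\le2\,(9d\kappa)^{d/2}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dilation}]
Take $x^*=0$. By convexity, $x/\lambda\in\intk$ and $W'(x/\lambda)\le W'(x)/\lambda\le W(x)$ for $x\in\intk$. Hence $\int_Ke^{-W}\le\lambda^d\int_Ke^{-W'}$. Together with $W'\ge W$, this gives $\pi_{W'}\le\lambda^d\pi_W$ pointwise.
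\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
The function $\Lambda(t)=\log\int_Ke^{-f-t\phi}$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$, because $\phi\ge0$. Lemma~\ref{lem:BL} gives $\Lambda''(t)=\var_{\mu_t}\phi\le\nu/t$. Put $h=s-s'\le s$. Since $(h-|t|)/(s+t)\le h/s$ for $|t|<h$,
\[
\log\norm{\mu_s/\mu_{s'}}=\Lambda(s+h)+\Lambda(s-h)-2\Lambda(s)=\int_{-h}^h(h-|t|)\,\Lambda''(s+t)\,\D t\le\frac{2\nu h^2}s\,.\qedhere
\]
\end{proof}

\end{document}
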